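\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\UU}{{\mathcal U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spp}{\operatorname{Sp}}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\FA}{\textup{FA}}
\newcommand{\HFA}{\textup{HFA}}
\newcommand{\FR}{\textup{F}\ensuremath{\R}}
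\newcommand{\HFR}{\textup{HF}\ensuremath{\R}}
\newcommand{\FAb}{\textup{FAb}}
\newcommand{\T}{\textup{(T)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Property (T) for units of integral group rings]{A short proof of the unit theorem on property (T) for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. B\"achle, Janssens, Jespers, Kiefer and Temmerman showed that for the unit group of $\Z G$ the properties \T, \HFR, \HFA{} and \FAb{} coincide, and hold exactly when $G$ is a cut group with none of ten explicit groups as a quotient. We give a short proof of their theorem. It needs no computer calculation and no classification of the finite subgroups of division algebras or of $2\times 2$ matrix rings over them.

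The failure of \FAb{} in rank one comes from a single explicit homomorphism to $\Z$, which counts sign changes of traces of Hermitian matrices. The ten groups are found by means of the rotation groups in dimensions three and five and one reduction modulo $5$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Higman \cite{Higman}, a recurring theme in integral representation theory has been to relate a finite group $G$ to the unit group $\UU(\Z G)$ of its integral group ring. Kleinert \cite{Kleinert} asked in particular for \emph{unit theorems}, that is, for group theoretical descriptions of such unit groups up to finite index. The main obstacle is formed by the \emph{exceptional} simple components of $\Q G$, which come in two types:
\begin{enumerate}
\item[(I)] division algebras that are neither fields nor totally definite quaternion algebras,
\item[(II)] algebras $\Ma_2(D)$, where $D$ is a division algebra whose orders have finitely many units.
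\end{enumerate}

This paper is about the unit theorem for Kazhdan's property \T{} and three weaker properties. Recall that a group has \emph{property \FA} (respectively \emph{\FR}) if each of its actions on a simplicial tree without inversion (respectively by isometries on a real tree) fixes a point. It has
\begin{itemize}
\item \emph{property \HFA} or \emph{\HFR} if \FA, respectively \FR, holds for each subgroup of finite index,
\item \emph{property \FAb} if no subgroup of finite index has infinite abelianization.
\end{itemize}
The finite group $G$ is \emph{cut} if $\Z G$ has only finitely many central units. The \emph{ten groups} are
\begin{equation}\label{ten}
S_3,\ \ D_8,\ \ G_{16,6},\ \ G_{16,13},\ \ Q_8\times C_3,\ \ \SL(2,3),\ \ G_{32,50},\ \ G_{96,202},\ \ G_{384,618},\ \ G_{240,90}.
\end{equation}
They are described in Subsection~\ref{sub:ten}. Our aim is a simple proof of the following result.

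\begin{maintheorem}[B\"achle, Janssens, Jespers, Kiefer, Temmerman \cite{BJJKT}]\label{thmA}
For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item $\UU(\Z G)$ has property \HFA,
\item $\UU(\Z G)$ has property \HFR,
\item $\UU(\Z G)$ has property \T,
\item $\UU(\Z G)$ has property \FAb,
\item $G$ is cut and no component of $\Q G$ is exceptional,
\item $G$ is cut and none of the ten groups \eqref{ten} is a quotient of $G$.
\end{enumerate}
When $\Q G$ has no component of type \textup{(II)}, one may add to this list:
\begin{enumerate}[resume]
\item $\UU(\Z G)$ has finite abelianization,
\item $G$ is cut.
\end{enumerate}
\end{maintheorem}

As in \cite{BJJKT}, we pass to the simple components of $\Q G$ and use that lattices of higher rank have property \T. Three tasks then remain, and we treat each of them differently.

The first is to show that a component of type (II) rules out \FAb. In \cite{BJJKT}, property \HFA{} is ruled out through presentations and amalgam decompositions of elementary groups. For \FAb{} an argument is sketched there that uses Lubotzky's theorem on free quotients of hyperbolic lattices \cite{Lubotzky}. Corveleyn, Janssens and Temmerman \cite{CJT} carried this out for quaternion orders, by way of Vahlen groups, and obtained non-abelian free quotients. For imaginary quadratic orders see \cite{SerreSL2,GS}. We only need one homomorphism to $\Z$, and it can be written down for all orders at once.

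\begin{maintheorem}[Section~\ref{sec:ab}]\label{thmB}
Let $\O$ be an order in $\Q$, in an imaginary quadratic field or in a definite quaternion algebra over $\Q$. Let $\Gamma$ be the kernel of $\GL_2(\O)\to\GL_2(\O/3\O)$. There is a homomorphism $\varphi\colon\Gamma\to\Z$ with $\varphi\sm{1&3\\0&1}=2$.
\end{maintheorem}

The idea of producing such a homomorphism from totally geodesic hypersurfaces is due to Millson \cite{Millson}, and our formula is an instance of the transfer character of a commensurated subset \cite[\S4.H]{Cornulier}. Evaluating it on a unipotent element lets us dispense with the geometry.

The other two tasks are to exclude components of type (I) and to find the ten groups.

\begin{maintheorem}[Corollary~\ref{cor:exc} and Theorem~\ref{thm:ten}]\label{thmC}
Let $G$ be a cut group. Then $\Q G$ has no component of type \textup{(I)}, and it has one of type \textup{(II)} if and only if $G$ maps onto one of the ten groups.
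\end{maintheorem}

In \cite{BJJKT} the first assertion is derived from B\"achle's classification of the cut Frobenius complements \cite{Bachle}. The second is read off, with the help of GAP, from a table of more than fifty groups due to Eisele, Kiefer and Van Gelder \cite{EKVG}, which relies on the classification of finite quaternionic matrix groups \cite{Nebe}. The ten groups also occur in the earlier list, by Caicedo and del R\'io \cite{CdR}, of all groups that are minimal with an exceptional component. That list rests on the classifications of Amitsur \cite{Amitsur} and Banieqbal \cite{Banieqbal}.

We use none of these results. The main point is that a finite group spanning $\Ma_2(\HH)$ acts on $\R^5$ without invariant vectors or alternating forms. For a cut group this leaves very few possibilities. (Finite subgroups of $\SO(5)$ in general are studied in \cite{MZ}; we only need the list for $\SO(3)$.)

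Section~\ref{sec:prelim} collects the classical facts that we quote. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:ab} and~\ref{sec:exc}, and Theorem~\ref{thmA} follows in Section~\ref{sec:unit}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite group and $\K$ is one of $\R$, $\CC$ and Hamilton's quaternions $\HH$. The conjugate transpose of a matrix $x$ over $\K$ is $x^*$. For a $\Q$-algebra $A$ we put $A_\R=A\otimes_\Q\R$.

\subsection{Fixed point properties and orders}

For countable groups one has
\begin{equation}\label{chain}
\T\ \Longrightarrow\ \HFR\ \Longrightarrow\ \HFA\ \Longrightarrow\ \FAb,
\end{equation}
see \cite[Chapter~6, Proposition~11]{dlHV} and \cite[I.6.1]{Serre}. Both \T{} and \FAb{} pass to quotients and to commensurable groups, and \T{} passes to finite direct products \cite[Chapter~1]{BHV}. Two orders in a finite dimensional semisimple $\Q$-algebra have commensurable unit groups \cite[Lemma~4.6.9]{JdR}. We also use the following classical result.

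\begin{theorem}[Borel--Harish-Chandra, Kazhdan]\label{thm:lattice}
Let $\Lambda$ be an order in a $\Q$-algebra $A$ with $A_\R\cong\Ma_n(\K)$. Then $\UU(\Lambda)$ is finite if and only if $n=1$, and it has property \T{} if $n\neq2$.
\end{theorem}

Indeed, the center of $A$ is $\Q$ or imaginary quadratic, so the units of reduced norm one have finite index in $\UU(\Lambda)$. They form a lattice in $\SL_n(\K)$ \cite{BHC}. This group is compact precisely for $n=1$, and for $n\geq3$ its lattices have property \T{} \cite[Theorems~1.6.1 and~1.7.1]{BHV}.

\subsection{Rotation groups and the ten groups}\label{sub:ten}

A finite subgroup of $\SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and isomorphic ones are conjugate \cite[Chapter~3]{CS}. The group $\Spp(1)$ of unit quaternions is a double cover of $\SO(3)$, through conjugation on the pure quaternions. The preimages of $C_2^2$, $S_3$, $A_4$ and $A_5$ are $Q_8$, $Q_{12}=C_3\rtimes C_4$, $\SL(2,3)$ and $\SL(2,5)$, and we regard these groups as subgroups of $\Spp(1)$. The first three are the only non-abelian finite subgroups of $\Spp(1)$ with rational traces.

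Put $e=\sm{1&0\\0&-1}$ and $f=\sm{0&1\\1&0}$, so that $D_8=\langle e,f\rangle$. We write $(a,b)$ for the diagonal matrix with entries $a,b$, and $\circ$ for a central product. Then
\begin{align*}
G_{16,6}&=\langle x,y\mid x^8=y^2=1,\ yxy=x^5\rangle, & G_{16,13}&=C_4\circ D_8,\\
G_{32,50}&=Q_8\circ D_8, & G_{96,202}&=\SL(2,3)\circ D_8,
\end{align*}
\[
G_{384,618}=\{(a,b)\in\SL(2,3)^2\mid a\equiv b \bmod Q_8\}\rtimes\langle f\rangle .
\]
By Schur \cite{Schur}, there are exactly two central extensions of $S_5$ by $C_2$ in which double transpositions lift to elements of order $4$. In both, the preimage of $A_5$ is $\SL(2,5)$. Transpositions lift to elements of order $4$ in one of them and to involutions in the other, which is $G_{240,90}$.

These descriptions agree with those in \cite[Appendix~B]{BJJKT}. In the presentation of $G_{96,202}$ given there, $\langle i,j,b\rangle$ and $\langle t,a\rangle$ are the two central factors. In that of $G_{384,618}$, the element $a^3$ interchanges two copies of $Q_8$ and $a^2$ acts on both by the same automorphism of order $3$.

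\subsection{Cut groups}

By commensurability and Dirichlet's unit theorem, $G$ is cut if and only if the center of each simple component $A$ of $\Q G$ is $\Q$ or imaginary quadratic. These centers are the fields of values $\Q(\chi)$ of the irreducible characters. Hence quotients of cut groups are cut. Moreover, for a cut group each $A_\R$ is of the form $\Ma_n(\K)$, and these are the simple components of $\R G$.

The first two parts of the next lemma are well known, see \cite{RS}. We will use repeatedly that if $y\in G$ induces an automorphism of $p$-power order on a subgroup, then the $p$-part of $y$ induces the same automorphism.

\begin{lemma}\label{lem:cut}
Let $G$ be a cut group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Real-valued characters of $G$ are rational-valued.
\item If $j$ is prime to the order of $g\in G$, then $g^j$ is conjugate to $g$ or $g^{-1}$. In particular, an abelian quotient of $G$ has no element of order $8$ or $9$.
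\item If $G$ has at most one involution, then it has no element of order $8$.
\item If $G$ maps onto neither $S_3$ nor $D_8$, then every image of $G$ in $\SO(3)$ is cyclic, $C_2^2$ or $A_4$, and every image in $\mathrm{O}(2)$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
For every character $\theta$ the function $\theta+\bar\theta$ is rational-valued, which gives (a). It also gives $\theta(g^j)+\theta(g^{-j})=\theta(g)+\theta(g^{-1})$ for all characters, hence for all class functions, and (b) follows.

If $x$ has order $8$, then by (b) some $2$-element $y$ conjugates $x$ to $x^{\pm3}$. The $2$-group $\langle x,y\rangle$ is then neither cyclic nor generalized quaternion, so it has more than one involution. This proves (c).

By (a), the rotations in an image of $G$ in $\SO(3)$ have order $1$, $2$, $3$, $4$ or $6$. This excludes $A_5$. The group $S_4$ and the dihedral groups of orders $6$, $8$ and $12$ map onto $S_3$ or $D_8$. This proves (d), because $\mathrm{O}(2)$ embeds in $\SO(3)$ and does not contain $A_4$.
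\end{proof}

\section{Abelianization of a congruence subgroup of $\GL_2(\O)$}\label{sec:ab}

In this section $\O$ and $\Gamma$ are as in Theorem~\ref{thmB}. Thus $\O$ is a discrete subring of $\K$, closed under conjugation, with $\O\cap\R=\Z$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a Hermitian matrix $h=\sm{a&b\\ \bar b&d}$ over $\K$ put $\Delta(h)=|b|^2-ad$. Put $s(h)=1$ if $\tr h>0$, and $s(h)=0$ otherwise. Let
\[
X=\left\{h\in\GL_2(\O)\ \middle|\ h=h^*,\ \ h\equiv\sm{0&1\\1&0} \bmod 3\right\}.
\]
For $h\in X$ we have $\Delta(h)\equiv1\bmod 3$ and $h^{-1}=\Delta(h)^{-1}\sm{-d&b\\ \bar b&-a}$. So $\Delta(h)^{-1}=\Delta(h^{-1})$ is an integer, and therefore $\Delta(h)=1$. The group $\Gamma$ permutes $X$ by $h\mapsto h^\gamma=\gamma^*h\gamma$. Define
\[
\varphi(\gamma)=\sum_{h\in X}\bigl(s(h^\gamma)-s(h)\bigr).
\]

\emph{The sum is finite.} Only matrices in the closed cone $C=\{h=h^*\mid \tr(h)\tr(h^\gamma)\leq0\}$ contribute. If $h\neq0$ and $\Delta(h)\leq0$, then $h$ and $h^\gamma$ are non-zero and semidefinite of the same sign, so $h\notin C$. Hence $\Delta$ is positive on the unit sphere of $C$, and by compactness $\Delta(h)\geq\varepsilon\|h\|^2$ on $C$ for some $\varepsilon>0$. Thus $X\cap C$ is a bounded subset of a lattice, and so it is finite.

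\emph{The map $\varphi$ is a homomorphism.} Sum the identity
\[
s(h^{\gamma\delta})-s(h)=\bigl(s((h^\gamma)^\delta)-s(h^\gamma)\bigr)+\bigl(s(h^\gamma)-s(h)\bigr)
\]
over $h\in X$.

\emph{The value at $u=\sm{1&3\\0&1}$.} The matrices $h$ and $h^u$ have the same upper left entry $a\in3\Z$. If $a\neq0$, then $a\tr h=a^2+|b|^2-1>0$. So $\tr h$ has the sign of $a$, as does $\tr h^u$, and $h$ contributes nothing. If $a=0$, then $|b|=1$. Since $b-1\in3\O$ and $|b-1|<3$, this forces $b=1$. We are left with the matrices $\sm{0&1\\1&d}$, $d\in3\Z$, on which $u$ acts by $d\mapsto d+6$. Those with $d=0$ and $d=-3$ contribute $1$ and the others $0$. Hence $\varphi(u)=2$.
\end{proof}

\section{Exceptional components of cut groups}\label{sec:exc}

In this section we prove Theorem~\ref{thmC}. We start with the division algebra components, since this turns the description of the exceptional components into a question on $\R G$.

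\subsection{Components of type (I)}

\begin{proposition}\label{prop:div}
If $G$ is cut and a component $D$ of $\Q G$ is a division algebra, then $D_\R$ is $\R$, $\CC$ or $\HH$.
\end{proposition}

\begin{proof}
Replace $G$ by its image in $D$. Commuting elements of $D$ lie in a field, so abelian subgroups of $G$ are cyclic and $-1$ is the only possible involution. We claim that all elements of $G$ have order $1$, $2$, $3$, $4$ or $6$. Order $8$ is excluded by Lemma~\ref{lem:cut}(c). It remains to exclude elements $x$ of order $9$, of prime order $p\geq5$ and of order $12$. Each time we apply Lemma~\ref{lem:cut}(b).

\emph{Order $9$.} Here $x$ is conjugate to $x^{\pm2}$ and hence to $x^4$, by a $3$-element $y$. The non-cyclic $3$-group $\langle x,y\rangle$ contains $C_3\times C_3$, which is impossible.

\emph{Order $p\geq5$.} Take $p$ minimal. Some element of $G$ induces $x\mapsto x^{\pm2}$, an automorphism of order greater than $2$. A power of it has order $4$ or odd prime order, and that prime is $3$ by minimality. By the previous cases this power is induced by an element $y$ of order $4$ or $3$. View $D$ as a left vector space over $\Q(x)$. Then $1,y,y^2$ are eigenvectors for right multiplication by $x$, with distinct eigenvalues $x$, $yxy^{-1}$, $y^2xy^{-2}$. But they are linearly dependent, as $y^2+1=0$ or $y^2+y+1=0$.

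\emph{Order $12$.} Write $x=uv$ with commuting $u$ and $v$ of orders $4$ and $3$. A $2$-element $y$ conjugates $x$ to $x^{\pm5}$, so it inverts one of $u,v$ and centralizes the other. As $y$ is not central, $y^2=-1$. If $y$ centralized $u$, then $y=\pm u$ would also centralize $v$. So $y$ centralizes $v$ and $yu=-uy$. Now $z=\frac12(-1+u+y+uy)$ satisfies $z^2+z+1=0$ and commutes with $v$, whence $z=v^{\pm1}$. This is absurd, as $z$ does not commute with $u$.

By the claim, $g+g^{-1}\in\Z$ for all $g\in G$. Choose an isomorphism $D_\R\cong\Ma_n(\K)$ under which $G$ is unitary. Since $G$ spans, $m+m^*$ is scalar for every $m\in\Ma_n(\K)$. Hence $n=1$.
\end{proof}

\begin{corollary}\label{cor:exc}
Let $G$ be cut and let $A$ be a component of $\Q G$, with $A_\R\cong\Ma_n(\K)$. Then $A$ is not of type \textup{(I)}. It is of type \textup{(II)} if and only if $n=2$, and then $A\cong\Ma_2(D)$ with $D_\R\cong\K$.
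\end{corollary}

\begin{proof}
Write $A=\Ma_r(D)$ with $D$ a division algebra and $D_\R\cong\Ma_m(\K)$, so that $n=rm$. Note that $m=1$ means that $D$ is $\Q$, imaginary quadratic or a definite quaternion algebra over $\Q$. By Proposition~\ref{prop:div}, $r=1$ implies $m=1$. By Theorem~\ref{thm:lattice}, type (II) means $(r,m)=(2,1)$. All assertions follow.
\end{proof}

\subsection{Components of type (II)}

\begin{theorem}\label{thm:ten}
A cut group $G$ maps onto one of the ten groups if and only if $\R G$ has a component $\Ma_2(\R)$, $\Ma_2(\CC)$ or $\Ma_2(\HH)$.
\end{theorem}

The proof is given at the end of this subsection, after three lemmas. In these lemmas \emph{$G$ is a cut group of unitary matrices that spans $\Ma_2(\K)$ over $\R$ and maps onto neither $S_3$ nor $D_8$}. By Lemma~\ref{lem:cut}(d) we have $\K\neq\R$.

\begin{lemma}\label{lem:C}
If $\K=\CC$, then $G$ maps onto $G_{16,6}$, $G_{16,13}$, $Q_8\times C_3$ or $\SL(2,3)$.
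\end{lemma}

\begin{proof}
Let $\chi$ be the character of $G$ on $\CC^2$. The center $Z$ of $G$ consists of scalars in the imaginary quadratic field $\Q(\chi)$, so $|Z|$ divides $4$ or $6$. The non-cyclic group $G/Z$ lies in $\mathrm{U}(2)/\mathrm{U}(1)\cong\SO(3)$, so it is $C_2^2$ or $A_4$ by Lemma~\ref{lem:cut}(d).

Suppose that $G/Z\cong C_2^2$, say $G=\langle x,y,Z\rangle$. The commutator of $x$ and $y$ is a non-trivial scalar of determinant $1$, so $yx=-xy$. Hence $-1\in Z$ and $\chi$ vanishes outside $Z$. As $\chi$ is not real, $|Z|$ is $4$ or $6$. If $|Z|=6$, then the nilpotent group $G$ is the direct product of $C_3$ and a non-abelian group of order $8$, so $G\cong Q_8\times C_3$. If $Z=\langle i\rangle$, then after multiplying $x$ and $y$ by scalars we have $x^2,y^2\in\{1,i\}$. We may assume that $y^2=1$, because $x^2=y^2=i$ implies $(xy)^2=1$. Now $G\cong G_{16,13}$ if $x^2=1$, and $G\cong G_{16,6}$ if $x^2=i$.

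Suppose that $G/Z\cong A_4$. Up to conjugacy $\mathrm{U}(1)G=\mathrm{U}(1)\SL(2,3)$, so $G'=Q_8$. Take a non-central $3$-element $x$. Since $G/G'$ has no element of order $9$, we have $x^3=1$. Thus $S=\langle Q_8,x\rangle\cong\SL(2,3)$ and $G=ZS$. If $|Z|$ is $2$ or $6$, then $G$ is $S$ or $S\times C_3$. Finally assume $|Z|=4$. Then $G$ has a linear character $\lambda$ of order $3$, which is trivial on $Z$ and not on $x$. As $\chi(x)\neq0$, one of the irreducible characters $\chi$, $\lambda\chi$ has a non-real value at $x$. Its field of values contains both $\sqrt{-3}$ and $i$, which is impossible in a cut group.
\end{proof}

Now let $\K=\HH$, so that $G$ lies in the compact group $\Spp(2)$. Write $\bar G$ for its image in $\Spp(2)/\{\pm1\}$. The character $\chi$ of $G$ on $\HH^2=\CC^4$ is real, hence rational. So the elements of $G$ have rational characteristic polynomials of degree $4$, and
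\begin{equation}\label{orders}
\text{every eigenvalue of an element of $G$ has order } 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 10 \text{ or } 12.
\end{equation}
In particular, no prime greater than $5$ divides $|G|$. The prime $5$ is handled by reduction into $\GL_2(\F_{25})$, a device used in \cite{EKVG} for matrices over fields.

\begin{lemma}\label{lem:five}
If $\K=\HH$ and $5$ divides $|G|$, then $G\cong G_{240,90}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:exc}, the $\Q$-span of $G$ is $A=\Ma_2(D)$, with $D$ a definite quaternion algebra over $\Q$. Let $g\in G$ have order $5$. Its characteristic polynomial is the fifth cyclotomic polynomial. So $F=\Q(g)\cong\Q(\zeta_5)$ is its own centralizer in $A$, and $C_G(g)\leq\langle-g\rangle$. By Lemma~\ref{lem:cut}(b), some $h\in G$ induces a generator $\sigma$ of $\operatorname{Gal}(F/\Q)$. Then $h^4$ is a root of unity in $F$ fixed by $\sigma$, and $A$ is the cyclic algebra $(F/\Q,\sigma,h^4)$. Such an algebra splits if and only if $h^4$ is a norm \cite[\S30]{Reiner}. As $A$ is not split, $h^4=-1$. Therefore
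\[
N_G(\langle g\rangle)=\langle g\rangle\rtimes\langle h\rangle\cong C_5\rtimes C_8 .
\]
So $\langle g\rangle$ is a Sylow subgroup of $G$. It is not normal, since $G$ does not map onto $C_8$. Thus $|\bar G|=20n$, where the number $n$ of Sylow $5$-subgroups satisfies $n>1$ and $n\equiv1\bmod5$.

The extension $\Q_5(\zeta_5)/\Q_5$ is totally ramified of degree $4$, so norms of units are congruent to $1$ modulo $5$. Hence $-1$ is not a norm from it, and $D\otimes\Q_5$ is a division algebra. Its valuation ring $R$ has residue field $\F_{25}$ \cite[\S14]{Reiner}. Being finite, $G$ preserves an $R$-lattice and so is conjugate into $\GL_2(R)$. The kernel of the reduction $G\to\GL_2(\F_{25})$ is a normal $5$-subgroup, hence trivial. Since the center of $G$ is $\{\pm1\}$, the group $\bar G$ embeds in $\PGL_2(\F_{25})$, which has order $20\cdot12\cdot5\cdot13$. As $n$ is prime to $5$ and $13$, it divides $12$. So $n=6$.

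Let $\bar G$ act on its six Sylow $5$-subgroups. The kernel is a normal subgroup of the Frobenius group $N_G(\langle g\rangle)/\{\pm1\}=C_5\rtimes C_4$ and does not contain $C_5$, so it is trivial. Thus $\bar G$ has index $6$ in $S_6$, whence $\bar G\cong S_5$. The element $h^2$ has order $4$ and lifts a double transposition. By Lemma~\ref{lem:cut}(c), $G$ has an involution other than $-1$, and this must lift a transposition. Hence $G\cong G_{240,90}$.
\end{proof}

\begin{lemma}\label{lem:H}
If $\K=\HH$ and $5$ does not divide $|G|$, then $G$ maps onto $G_{32,50}$, $G_{96,202}$, $G_{384,618}$ or $G_{16,6}$.
\end{lemma}

\begin{proof}
Let $W$ be the $5$-dimensional space of Hermitian matrices of trace $0$ in $\Ma_2(\HH)$. Conjugation on $W$ gives the classical isomorphism $\Spp(2)/\{\pm1\}\cong\SO(W)$. Its differential identifies the skew-Hermitian matrices with the skew-symmetric endomorphisms of $W$. Only the real scalars in $\Ma_2(\HH)$ commute with $G$. Hence $G$ fixes no non-zero vector of $W$, and every endomorphism of $W$ commuting with $G$ is symmetric. It follows that $W$ is an orthogonal sum of \emph{non-trivial, pairwise non-isomorphic, absolutely irreducible} representations. None has dimension $2$, by Lemma~\ref{lem:cut}(d), and none has dimension $5$, as $5\nmid|G|$. So the dimensions are $1+1+1+1+1$, $3+1+1$ or $4+1$.

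\smallskip
\noindent\textbf{Case 1: $W$ has two invariant lines.}
After conjugation these are $\R e$ and $\R f$. Their joint stabilizer is $\Spp(1)\circ\langle e,f\rangle$, where $\Spp(1)$ consists of scalar matrices. So $\bar G\leq\SO(3)\times C_2^2$. Here $\SO(3)$ rotates the orthogonal complement of the two lines, while $C_2^2$ acts by $\pm1$ on this complement and by arbitrary signs on the two lines.

For $3+1+1$, the projection of $\bar G$ to $\SO(3)$ is irreducible, so it is $A_4$ by Lemma~\ref{lem:cut}(d). The projection to $C_2^2$ is onto, since the two lines afford distinct non-trivial characters. As $A_4$ has no subgroup of index $2$, we get $\bar G=A_4\times C_2^2$.

For $1+1+1+1+1$, the product of the five sign characters is trivial. No product of one or two of them is trivial, hence no product of four or three is. So $\bar G$ is elementary abelian of order $16$, and $\bar G=C_2^2\times C_2^2$.

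In both cases $G$ contains a lift of an involution in $\SO(3)$, whose square is $-1$. So $G$ is the full preimage of $\bar G$, that is, $\SL(2,3)\circ D_8$ or $Q_8\circ D_8$.

\smallskip
\noindent\textbf{Case 2: $W=\R e\oplus V$ with $V$ irreducible,}
again after conjugation. Every element of $G$ is diagonal or antidiagonal, and the diagonal ones form a subgroup $H$ of index $2$. Identifying $\sm{0&x\\ \bar x&0}\in V$ with $x\in\HH$, the element $(a,b)\in H$ acts on $V$ by $x\mapsto axb^{-1}$. After conjugating by a diagonal matrix, $G$ contains an element $t$ with
\[
t=\begin{pmatrix}0&c\\1&0\end{pmatrix},\qquad t^2=(c,c),\qquad t(a,b)t^{-1}=(cbc^{-1},a).
\]
So the two projections of $H$ to $\Spp(1)$ have the same image $B$. It contains $c$, and it is non-abelian because it spans $\HH$. We make two observations.

\begin{enumerate}[label=(\roman*)]
\item \emph{If $\lambda\colon B\to C_p$ is a homomorphism with $p\in\{2,3\}$, then $\lambda(a)=\lambda(b)$ for all $(a,b)\in H$.}

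Otherwise, applying $\lambda$ to the non-zero entries maps $G$ onto a non-abelian subgroup of $C_2\wr C_2\cong D_8$ or of $C_3\wr C_2\cong C_3\times S_3$. Then $G$ maps onto $D_8$ or $S_3$.

\item \emph{The group $H$ contains an element $(a_0,\pm1)$ with $a_0\neq\pm1$.}

Otherwise the two projections $H\to\SO(3)$ have the same kernel, since $t$ interchanges their kernels. The two images of an element of $H$ are then rotations of the same order. By \eqref{orders} this order is $1$, $2$, $3$, $4$ or $6$, so it determines the trace. Hence the two projections are conjugate under $\mathrm{O}(3)=\pm\SO(3)$. This gives $q\in\Spp(1)$ with $aqb^{-1}=\pm q$ for all $(a,b)\in H$. The line $\R q$ and its image under $t$ span a proper $G$-invariant subspace of $V$, a contradiction.
\end{enumerate}

The restriction of $\chi$ to $H$ is the sum of the irreducible characters $(a,b)\mapsto a+\bar a$ and $(a,b)\mapsto b+\bar b$. A Galois automorphism fixes or interchanges them, and evaluation at $(a_0,\pm1)$ shows that it fixes them. So $B$ has rational traces, and is $Q_8$, $\SL(2,3)$ or $Q_{12}$. The common kernel of the homomorphisms $\lambda$ in (i) is $\{\pm1\}$, $Q_8$ or $C_6$, respectively. It contains $-1$, hence also $a_0$. This excludes $B=Q_8$.

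Let $B=\SL(2,3)$. The commutators of $(a_0,\pm1)$ with $H$ generate $Q_8\times1$. So $H$ contains $Q_8\times Q_8$, and by (i) it consists of all $(a,b)\in B^2$ with $a\equiv b\bmod Q_8$. Conjugation by $(c,1)$ preserves $H$ and sends $t$ to $(c^2,c^{-1})f\in Hf$. Thus $G\cong H\rtimes\langle f\rangle=G_{384,618}$.

Let $B=Q_{12}$. Then $a_0^2$ generates $C_3\leq B$, so $H$ contains $C_3\times C_3$. By (i), the subgroup $\{(x,x)\mid x\in C_3\}$ is normal in $H$. It is not normal in $G$, because its fixed space in $V$ is a plane. Hence $c$ does not centralize $C_3$, and there is a homomorphism $B\to\langle i\rangle\leq\CC^\times$ with $c\mapsto i$. Apply it to the non-zero entries of the elements of $G$. Then $t$ goes to $\tau=\sm{0&i\\1&0}$, and $\tau^2=i$. By (i), $H$ goes to matrices $(z,\pm z)$ with $z\in\langle i\rangle$. So the image of $G$ lies between $\langle\tau\rangle\cong C_8$ and $\langle\tau,e\rangle\cong G_{16,6}$. As $G$ does not map onto $C_8$, it maps onto $G_{16,6}$.
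\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Suppose that $\R G$ has a component $\Ma_2(\K)$. The image of $G$ in it is cut and may be taken to be unitary. Either it maps onto $S_3$ or $D_8$, or one of Lemmas~\ref{lem:C}, \ref{lem:five} and~\ref{lem:H} applies.

Conversely, we check that each of the ten groups has a representation whose real span is some $\Ma_2(\K)$. The groups $S_3$ and $D_8$ span $\Ma_2(\R)$. Each of $G_{16,6}$, $G_{16,13}$, $Q_8\times C_3$ and $\SL(2,3)$ has a non-real irreducible character of degree $2$, and so spans $\Ma_2(\CC)$. For the first three take a faithful one, and for $\SL(2,3)$ twist the natural one by a linear character of order $3$. The groups $Q_8\circ D_8$ and $\SL(2,3)\circ D_8$ span $\HH\otimes_\R\Ma_2(\R)=\Ma_2(\HH)$.

The group $G_{384,618}$ contains $f$ and a subgroup spanning the diagonal matrices, so it also spans $\Ma_2(\HH)$. Finally, write $G_{240,90}=\SL(2,5)\rtimes\langle y\rangle$ with $y^2=1$, and send $y$ to $f$ and $x\in\SL(2,5)$ to $(x,yxy)$. Conjugation by $y$ interchanges the two classes of elements of order $5$ in $\SL(2,5)$, which have different traces. So the two diagonal entries are inequivalent representations. Hence $\SL(2,5)$ spans the diagonal matrices, and $G_{240,90}$ spans $\Ma_2(\HH)$.
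\end{proof}

\section{The unit theorem}\label{sec:unit}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $\Q G=\prod_iA_i$ with $A_i=\Ma_{r_i}(D_i)$ and $D_i$ a division algebra, and choose an order $\O_i$ in each $D_i$. Then $\UU(\Z G)$ is commensurable with $\prod_i\GL_{r_i}(\O_i)$.

The implications $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(4)$ are \eqref{chain}, and $(4)\Rightarrow(7)$ is trivial.

$(7)\Rightarrow(8)$, for any $G$. Let $\rho$ be an irreducible complex representation of $G$. The homomorphism $\det\rho\colon\UU(\Z G)\to\CC^\times$ has finite image, so for a central unit $z$ the scalar $\rho(z)$ is a root of unity. As this holds for all $\rho$, the central units form a bounded, hence finite, subset of $\Z G$.

$(4)\Rightarrow(5)$. We have just seen that $G$ is cut. If $A_i$ is exceptional, then by Corollary~\ref{cor:exc} we have $r_i=2$ and Theorem~\ref{thmB} applies to $\O_i$. So $\GL_2(\O_i)$ does not have \FAb, and neither does $\UU(\Z G)$.

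$(5)\Rightarrow(3)$. By Corollary~\ref{cor:exc}, each $(A_i)_\R$ is of the form $\Ma_n(\K)$ with $n\neq2$. By Theorem~\ref{thm:lattice}, each $\GL_{r_i}(\O_i)$ has property \T, and hence so does $\UU(\Z G)$.

$(5)\Leftrightarrow(6)$ follows from Corollary~\ref{cor:exc} and Theorem~\ref{thm:ten}.

Finally, if $\Q G$ has no component of type (II), then $(8)\Rightarrow(5)$ by Corollary~\ref{cor:exc}.
\end{proof}

\end{document}
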